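\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\NT}{\mathbb{T}_\theta^4}
\newcommand{\Lap}{\triangle_\varphi}
\newcommand{\Trace}{\operatorname{Trace}}

\begin{document}

\title{An Elementary Proof of the Curvature Formula for Noncommutative Four-Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{abstract}
We give a short, self-contained proof of the formula of Fathizadeh and
Khalkhali for the scalar curvature of a conformally flat noncommutative
$4$-torus, for every deformation matrix and every smooth Weyl factor. A finite
geometric series and the symmetries of $\mathbb{Z}^4$ express the singular part
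of the spectral zeta function through the zeta function of the flat torus. The
curvature then follows in two lines, because the Laplacian annihilates the Weyl
factor. The proof needs no pseudodifferential calculus, heat expansion,
noncommutative residue or rearrangement lemma. We also recover the formula for
the Einstein-Hilbert action and the description of its extremum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a noncommutative space, curvature is defined through the spectral
asymptotics of a Laplacian. Connes and Tretkoff \cite{contre} introduced a
Laplacian for a conformally flat metric on the noncommutative two-torus, and
the resulting curvature was computed in \cite{conmos, fatkha2}. Fathizadeh and
Khalkhali \cite{fatkha4} treated the four-torus $\NT$. Their main theorem
expresses the scalar curvature through two explicit functions of the modular
derivation. Their proof uses Connes' pseudodifferential calculus \cite{con}
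with a spectral parameter. It produces thirty terms for each coordinate
direction, which are integrated by the rearrangement lemma of \cite{conmos}.

Two shorter computations are close to ours. Fathizadeh \cite{fat} avoided the
rearrangement lemma by identifying the curvature with the noncommutative
residue density of the inverse Laplacian, which leaves nine terms for each
direction. Sitarz \cite{sit} had already computed that density. The
identification in \cite{fat} rests on the symbol calculus, the trace property
of zeta residues, and the uniqueness of the trace on pseudodifferential
operators. It also follows from the theory of complex powers and canonical
traces of Lee and Ponge \cite{leepon}. In another direction, Sukochev and Zanin
\cite{sukzan} obtained the heat expansion without symbols, by iterating the
resolvent identity in the Fourier basis and applying vector-valued Poisson
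summation. With van Nuland \cite{nulsukzan}, they converted its coefficients
into multiple operator integrals, thirteen of them for the curvature. Other
simplifications and extensions of the heat kernel computation are given in
\cite{les, liu, iocmas, ghokha}.

The purpose of this paper is to prove the theorem of \cite{fatkha4} directly
from the definition of curvature as a residue of a zeta function. We start from
the resolvent identity of \cite{sukzan}, but insert it in the Cauchy integral
for complex powers, as in Seeley's work \cite{see}. Two observations then
remove the machinery. First, the sum over Fourier modes need not be replaced by
an integral. The terms that matter have degree at most two in $n/|n|$, so the
symmetries of the lattice reduce them to the Epstein zeta function. (Series of
Epstein type were used for residues on flat noncommutative tori in
\cite{eils}.) Second, the coefficient of the pole need not be expanded by the
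Leibniz rule. At $s=1$ the Cauchy integral is evaluation at the origin, where
the resolvent of the leading coefficient equals the Weyl factor $e^{-h}$, as in
\cite{fat, sit}. This element lies in the kernel of the Laplacian. Of the two
terms in the coefficient, one therefore vanishes, and the other is a first
order operator applied twice to $e^{-h}$.

The curvature formulas themselves are known, and our contribution is the proof.
It includes the meromorphic continuation, and its only outside tools are the
spectral theorem, Cauchy's formula, Duhamel's formula and the inversion formula
for the classical theta function. The results of \cite{fatkha4} on the
noncommutative residue and the Dixmier trace are neither used nor reproved. We
cite statements of \cite{fatkha4} by their numbers in the arXiv version.

Section \ref{flat} fixes notation and treats the flat torus. In Section
\ref{zeta} we define the perturbed Laplacian and continue its zeta function
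past $s=1$. In Section \ref{curv} we read off the curvature, put it in modular
form, and deduce the results on the Einstein-Hilbert action.

\section{The Flat Noncommutative Four-Torus} \label{flat}

We collect here the standard facts about $\NT$ and the lattice $\mathbb{Z}^4$
that will be needed.

\subsection{The algebra and its Fourier basis.}

Let $\theta$ be any real skew-symmetric $4\times 4$ matrix. The $C^*$-algebra
$C(\NT)$ is universal for four unitaries with
$U_jU_l=e^{2\pi i\theta_{jl}}U_lU_j$. For $n\in\mathbb{Z}^4$ put
$U^n=U_1^{n_1}\cdots U_4^{n_4}$. The subalgebra $C^\infty(\NT)$ consists of the
series $\sum a_nU^n$ with rapidly decreasing coefficients. These are the smooth
vectors for the action of the ordinary torus, so exponentials of smooth
elements, and inverses of invertible ones, are again smooth.

The formula $\varphi_0(\sum a_nU^n)=a_0$ defines a faithful tracial state. Let
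$\mathcal{H}_0$ be the completion of $C(\NT)$ for the inner product
$(x,y)=\varphi_0(y^*x)$, with norm $\|\cdot\|_2$. The $U^n$ form an orthonormal
basis. The derivations given by $\delta_j(U^n)=n_jU^n$ extend to selfadjoint
operators in $\mathcal{H}_0$, and on smooth elements they satisfy
\[
\varphi_0(\delta_j(x))=0,\qquad \delta_j(x)^*=-\delta_j(x^*),\qquad
\delta_j(x^{-1})=-x^{-1}\delta_j(x)x^{-1}.
\]
Sums over $j$ and $l$ run from $1$ to $4$. Elements of the algebra act on
$\mathcal{H}_0$ by left multiplication. Thus $\delta_j x$ is a product of
operators, while $\delta_j(x)$ is an element.

Right multiplication $W_n(x)=xU^n$ is unitary, preserves $C^\infty(\NT)$, and
commutes with left multiplications. By the Leibniz rule,
\begin{equation} \label{shift}
W_n^*\delta_jW_n=\delta_j+n_j .
\end{equation}

\subsection{Lattice sums.}

The zeta function of the flat Laplacian $\triangle=\sum_j\delta_j^2$ is
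Epstein's function \cite{eps}
\[
Z(s)=\sum_{n\neq 0}|n|^{-2s},\qquad \Re s>2 .
\]
The theta function $\Theta(t)=\sum_n e^{-\pi t|n|^2}$ satisfies
$\Theta(1/t)=t^2\Theta(t)$. Splitting the Mellin transform of $\Theta-1$ at
$t=1$ gives
\[
\pi^{-s}\Gamma(s)Z(s)=\frac{1}{s-2}-\frac1s+
\int_1^\infty(\Theta(t)-1)(t^s+t^{2-s})\,\frac{dt}{t}.
\]
Hence $Z$ is meromorphic on $\mathbb{C}$. Its only pole is a simple one at
$s=2$, with residue $\pi^2$.

By a \emph{shell} we mean the set of all points of
$\mathbb{Z}^4\setminus\{0\}$ of a given length. A shell is invariant under
permutations and sign changes of the coordinates. The mean values over it are
therefore
\begin{equation} \label{mean}
\langle n_j\rangle=0,\qquad \langle n_jn_l\rangle=0\quad (j\ne l),\qquad
\langle n_j^2\rangle=|n|^2/4 .
\end{equation}

\section{Laplacian and its Zeta Function} \label{zeta}

This section contains all of the analysis. We check that the perturbed
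Laplacian has a spectral gap, write its complex powers as integrals over a
vertical line, and sum their diagonal matrix entries.

\subsection{The conformally perturbed Laplacian.}

Fix $h=h^*\in C^\infty(\NT)$ and put
\[
k=e^h,\qquad g=e^{-h}.
\]
The Laplacian attached to the volume form $\varphi(a)=\varphi_0(ae^{-2h})$ is
\begin{equation} \label{laplacian}
\Lap=\sum_j k\,\delta_j\,g\,\delta_j\,k .
\end{equation}
As a selfadjoint operator in $\mathcal{H}_0$ it is $D^*D$. Here $D$ is the
closed operator $x\mapsto (g^{1/2}\delta_j(kx))_{j=1}^4$, defined when $kx$
lies in the domain of every $\delta_j$. The domain of $\Lap$ contains
$C^\infty(\NT)$.

\begin{remark}
Expanding \eqref{laplacian} gives
\[
\Lap=\sum_j\big(k\delta_j^2+\delta_j(k)\delta_j+\delta_j^2(k)
-\delta_j(k)g\delta_j(k)\big).
\]
This is the operator of \cite[Lemma 3.3]{fatkha4}, for which the curvature is
computed there. The expression in Dolbeault operators in
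\cite[Lemma 3.1]{fatkha4} equals $2\Lap$ (cf.\ \cite[Section 5.3]{iocmas}).
Using it instead would divide the curvature by $2$.
\end{remark}

\begin{lemma} \label{gap}
We have $\Lap(g)=0$. If $2c=\|k\|^{-1}\|g\|^{-2}$, then $k\geq 2c$ and the
spectrum of $\Lap$ is contained in $\{0\}\cup[2c,\infty)$.
\end{lemma}

\begin{proof}
The first claim holds because $\delta_j(kg)=\delta_j(1)=0$. Also
$k\geq\|g\|^{-1}\geq 2c$. Let $x$ be in the domain of $\Lap$ and orthogonal to
$g$, and put $y=kx-(kx,1)1$. Then $gy=x-(kx,1)g$, so $\|x\|_2\le\|gy\|_2$.
Since $y$ has no constant Fourier coefficient,
\[
\|x\|_2^2\le\|g\|^2\|y\|_2^2\le\|g\|^2\sum_j\|\delta_j(kx)\|_2^2
\le\|g\|^2\|k\|\,(\Lap x,x). \qedhere
\]
\end{proof}

\subsection{Complex powers.}

Complex powers of a nonnegative operator are taken to be zero on its kernel.
Let $\varepsilon>0$, and let $F$ be a continuous Banach space valued function
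on the line $\Re\mu=\varepsilon$ with $F(\mu)=O(|\mu|^{-1})$. Using the
principal branch of $\mu^{-s}$, put
\[
I_s^\varepsilon(F)=\frac{1}{2\pi i}
\int_{\varepsilon-i\infty}^{\varepsilon+i\infty}\mu^{-s}F(\mu)\,d\mu,
\qquad I_s=I_s^c .
\]
Since $|\mu^{-s}|\le e^{\pi|\Im s|/2}|\mu|^{-\Re s}$, the integral converges
absolutely and is holomorphic for $\Re s>0$.

\begin{lemma} \label{cauchy}
Let $\Re s>0$.
\begin{enumerate}
\item[(i)] If $T$ is selfadjoint with spectrum in
$\{0\}\cup[2\varepsilon,\infty)$, then $\|(T-\mu)^{-1}\|\le|\mu|^{-1}$ for
$\Re\mu=\varepsilon$, and $T^{-s}=I_s^\varepsilon\big((T-\mu)^{-1}\big)$.
\item[(ii)] If $F$ is holomorphic and $O\big((1+|\mu|)^{-1}\big)$ on the
half-plane $\Re\mu\le c$, then $I_s^\varepsilon(F)=I_s(F)$ for
$0<\varepsilon\le c$, and $I_1(F)=F(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in the spectrum of $T$ and $\Re\mu=\varepsilon$ we have
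$|x-\mu|\ge|\mu|$. Closing the contour to the right shows that
$I_s^\varepsilon((x-\mu)^{-1})$ is $x^{-s}$ if $x\ge2\varepsilon$ and $0$ if
$x=0$. The spectral theorem gives (i). In (ii), Cauchy's theorem allows us to
move the line. For $s=1$ there is no branch cut, and closing the contour to the
left gives the residue of $F(\mu)/\mu$ at $0$.
\end{proof}

\subsection{Continuation of $\Trace(a\Lap^{-s})$.}

By \eqref{shift} and \eqref{laplacian}, on $C^\infty(\NT)$ we have
\begin{equation} \label{conj}
W_n^*\Lap W_n=|n|^2k+\sum_jn_jA_j+\Lap,\qquad A_j=k\delta_j+\delta_jk .
\end{equation}
For $\Re\mu\le c$ let $b=b(\mu)=(k-\mu)^{-1}\in C^\infty(\NT)$. The spectrum of
$k$ is a compact subset of $[2c,\infty)$, so $\|b\|=O((1+|\mu|)^{-1})$.

Consider any product of the operators $b$, $A_j$, $\Lap$, evaluated at $1$.
Since $\delta_j(b)=-b\,\delta_j(k)\,b$, it is a finite sum of products of
copies of $b$ and of smooth elements independent of $\mu$. Consequently:
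\begin{equation} \label{words}
\text{every such element is holomorphic in $\mu$ and bounded in norm on }
\Re\mu\le c .
\end{equation}
In particular, Lemma \ref{cauchy}(ii) applies to
\begin{equation} \label{rho}
\rho(\mu)=\frac14\sum_j bA_jbA_j(b)-b\,\Lap(b).
\end{equation}

\begin{proposition} \label{continuation}
For $\Re s>2$ the operator $\Lap^{-s}$ is of trace class, and for every
$a\in C(\NT)$,
\[
\Trace(a\Lap^{-s})=\varphi_0(ak^{-s})\,Z(s)
+\varphi_0\big(aI_s(\rho)\big)\,Z(s+1)+E_a(s),
\]
where $E_a$ is holomorphic for $\Re s>1/2$.
\end{proposition}

\begin{proof}
Write $\sigma=\Re s$. The estimates below are uniform in $n$ and $\mu$, and
locally uniform in $s$ on $\sigma>0$. For $n\neq0$ put
$T_n=|n|^{-2}W_n^*\Lap W_n$, so that
\begin{equation} \label{diag}
(a\Lap^{-s}U^n,U^n)=|n|^{-2s}\big(aT_n^{-s}(1),1\big).
\end{equation}
By Lemma \ref{gap}, $T_n$ satisfies the hypothesis of Lemma \ref{cauchy}(i)
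with $\varepsilon=c|n|^{-2}$. By \eqref{conj}, on smooth elements
\[
T_n=k+V_n,\qquad V_n=|n|^{-2}\Big(\sum_jn_jA_j+\Lap\Big).
\]
Thus $(T_n-\mu)b=1+V_nb$ on smooth elements. For $\Re\mu=\varepsilon$, the
identity $(1+X)\sum_{m=0}^4(-X)^m=1+X^5$ with $X=V_nb$ gives
\begin{equation} \label{geom}
(T_n-\mu)^{-1}(1)=\sum_{m=0}^4b(-V_nb)^m(1)-(T_n-\mu)^{-1}(V_nb)^5(1).
\end{equation}
The scalar coefficients in $V_n$ have modulus at most $|n|^{-1}$. Hence
\eqref{words} gives $(V_nb)^m(1)=O(|n|^{-m})$ on $\Re\mu\le c$, for $m\le5$.

Apply $I_s^\varepsilon$ to \eqref{geom}. The left side becomes $T_n^{-s}(1)$.
The last term contributes a vector whose norm is at most a constant times
\[
|n|^{-5}\int_{\Re\mu=\varepsilon}|\mu|^{-\sigma-1}\,|d\mu|
=O(|n|^{-5}\varepsilon^{-\sigma})=O(|n|^{2\sigma-5}).
\]
In the finite sum we may replace $I_s^\varepsilon$ by $I_s$, by Lemma
\ref{cauchy}(ii). By \eqref{words}, that sum equals
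$F_n(\mu)+O\big(|n|^{-3}(1+|\mu|)^{-1}\big)$, where
\[
F_n=b-\sum_j\frac{n_j}{|n|^2}\,bA_j(b)
+\sum_{j,l}\frac{n_jn_l}{|n|^4}\,bA_jbA_l(b)-\frac{1}{|n|^2}\,b\,\Lap(b).
\]
Therefore \eqref{diag} becomes
\begin{equation} \label{entry}
(a\Lap^{-s}U^n,U^n)=|n|^{-2s}\varphi_0\big(aI_s(F_n)\big)
+O\big(|n|^{-2\sigma-3}+|n|^{-5}\big).
\end{equation}

Since $I_s(F_n)=O(1)$, these entries are absolutely summable for $\sigma>2$.
Taking $a=1$ and $s=\sigma$ shows that the positive operator
$|\Lap^{-s}|=\Lap^{-\sigma}$ has finite trace.

Now sum \eqref{entry} over $n\ne0$, shell by shell, for $\sigma>2$. By
\eqref{mean}, the mean of $F_n$ over a shell is $b+|n|^{-2}\rho$. Also
$I_s(b)=k^{-s}$, by Lemma \ref{cauchy}(i). This yields the two terms containing
$Z$. Each error term in \eqref{entry} is a difference of holomorphic functions
of $s$, and the sum of these terms converges locally uniformly for
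$\sigma>1/2$. Adding the entry for $n=0$, which is holomorphic for $\sigma>0$,
gives $E_a$.
\end{proof}

\section{Curvature and the Einstein-Hilbert Action} \label{curv}

Let $M$ be a closed Riemannian $4$-manifold with Laplacian $\triangle_M$ and
scalar curvature $S$. For every smooth function $a$ one has the classical
formula
\begin{equation} \label{classical}
\operatorname{res}_{s=1}\Trace(a\triangle_M^{-s})
=\frac{1}{96\pi^2}\int_M aS\,d\mathrm{vol}.
\end{equation}
The left side makes sense on $\NT$ by Proposition \ref{continuation}. We now
evaluate it, first in terms of the Weyl factor and then in terms of $h$.

\subsection{Curvature in terms of the Weyl factor.}

\begin{definition}[\cite{fatkha4}] \label{defR}
An element $R\in C^\infty(\NT)$ is called the scalar curvature of the perturbed
metric if
\[
\operatorname{res}_{s=1}\Trace(a\Lap^{-s})=\varphi_0(aR)
\qquad\text{for all } a\in C^\infty(\NT).
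\]
\end{definition}

There is at most one such element, because $\varphi_0$ is faithful. Up to
normalization, the expression in the next proposition is the one found by
Sitarz \cite[Section 4]{sit} for the residue density of $\Lap^{-1}$.

\begin{proposition} \label{closed}
The scalar curvature exists and is given by
\begin{equation} \label{closedR}
R=\frac{\pi^2}{4}\sum_j\Big(2\,\delta_j^2(g)-\delta_j(g)\,k\,\delta_j(g)\Big),
\qquad g=k^{-1}=e^{-h}.
\end{equation}
\end{proposition}

\begin{proof}
In Proposition \ref{continuation}, only $Z(s+1)$ is singular at $s=1$, and its
residue is $\pi^2$. Hence $R=\pi^2I_1(\rho)=\pi^2\rho(0)$, by Lemma
\ref{cauchy}(ii). Now $b(0)=g$ and $\Lap(g)=0$, so the last term of
\eqref{rho} vanishes at $\mu=0$. For the first term, note that
$gA_j=2\delta_j+g\delta_j(k)=2\delta_j-\delta_j(g)k$. Therefore
\[
gA_j(g)=\delta_j(g),\qquad
gA_jgA_j(g)=2\,\delta_j^2(g)-\delta_j(g)\,k\,\delta_j(g). \qedhere
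\]
\end{proof}

\subsection{Curvature in modular form.}

Let $\nabla(x)=xh-hx$. This bounded derivation is the logarithm of the modular
automorphism $x\mapsto e^{-h}xe^h$, and entire functions of it are defined by
their power series. For an entire function $L(s,t)=\sum c_{pq}s^pt^q$ we use
the customary notation
\[
L(\nabla_{(1)},\nabla_{(2)})(x\cdot y)=\sum c_{pq}\nabla^p(x)\nabla^q(y).
\]
The following is \cite[Theorem 5.1]{fatkha4}, with the overall constant made
explicit.

\begin{theorem} \label{main}
For every $\theta$ and every $h=h^*\in C^\infty(\NT)$, the scalar curvature is
$R=-\pi^2\widetilde R$, where
\[
\widetilde R=e^{-h}K(\nabla)\Big(\sum_j\delta_j^2(h)\Big)
+e^{-h}H(\nabla_{(1)},\nabla_{(2)})\Big(\sum_j\delta_j(h)\cdot\delta_j(h)\Big)
\]
and $K$, $H$ are the entire functions
\begin{align*}
K(s)&=\frac{1-e^{-s}}{2s},\\
H(s,t)&=-\frac{e^{-s-t}\big((-e^s-3)\,s\,(e^t-1)+(e^s-1)(3e^t+1)\,t\big)}
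{4st(s+t)} .
\end{align*}
\end{theorem}

\begin{proof}
Write $\delta$ for any $\delta_j$. Duhamel's formula, applied once and then
again, gives
\begin{align*}
\delta(g)&=-\int_0^1e^{-(1-u)h}\delta(h)e^{-uh}\,du,\\
\delta^2(g)&=-\int_0^1e^{-(1-u)h}\delta^2(h)e^{-uh}\,du\\
&\qquad+2\int_0^1\!\!\int_0^u
e^{-(1-u)h}\delta(h)e^{-(u-v)h}\delta(h)e^{-vh}\,dv\,du .
\end{align*}
Since $e^{uh}xe^{-uh}=e^{-u\nabla}(x)$, these identities read (cf.\
\cite{conmos, les})
\begin{align*}
\delta(g)&=-g\,f(\nabla)(\delta(h)),\\
\delta^2(g)&=-g\,f(\nabla)(\delta^2(h))
+2g\,f_2(\nabla_{(1)},\nabla_{(2)})(\delta(h)\cdot\delta(h)),
\end{align*}
where
\[
f(s)=\int_0^1e^{-us}\,du=\frac{1-e^{-s}}{s},\qquad
f_2(s,t)=\int_0^1\!\!\int_0^ue^{-us-vt}\,dv\,du=\frac{f(s)-f(s+t)}{t}.
\]
Substitution in \eqref{closedR} gives the asserted formula with
\begin{equation} \label{KH}
K(s)=\frac12f(s),\qquad H(s,t)=\frac14f(s)f(t)+\frac{f(s+t)-f(s)}{t}.
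\end{equation}
Finally, with $x=e^{-s}$ and $y=e^{-t}$,
\begin{align*}
4st(s+t)H(s,t)&=(s+t)(1-x)(1-y)+4s(1-xy)-4(s+t)(1-x)\\
&=s(1+3x)(1-y)-t(1-x)(3+y),
\end{align*}
which is the stated expression for $H$.
\end{proof}

A relation of the type \eqref{KH} between $H$ and $K$ was observed in
\cite{fat}.

\begin{remark}
In \cite{fatkha4} the curvature is stated to be $\widetilde R$ up to a factor
of $\pi^2$. With Definition \ref{defR} the exact factor is $-\pi^2$. This sign
is also noted in \cite{ghokha}, and the commutative case confirms it. For
$\theta=0$ and $u=e^{-h/2}$, formula \eqref{closedR} reads
$R=\pi^2u\triangle(u)$. The metric $u^2\sum_j dx_j^2$ on
$(\mathbb{R}/2\pi\mathbb{Z})^4$ has $S=6u^{-3}\triangle(u)$ and
$d\mathrm{vol}=u^4dx$. Since $\varphi_0=(2\pi)^{-4}\int dx$, we recover
\eqref{classical} exactly.
\end{remark}

\subsection{The action and its extremum.}

In the normalization of \cite{fatkha4}, the Einstein-Hilbert action is
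$\varphi_0(\widetilde R)$. The next statement contains
\cite[Theorems 5.2 and 5.3]{fatkha4}. Its second equality is the integrated
formula of \cite{sit} written as a sum of squares, and it replaces the study of
the sign of a modular function.

\begin{theorem}
Let $G(s)=(-4s-3e^{-s}+e^s+2)/(4s^2)$. Then
\begin{align*}
\varphi_0(\widetilde R)
&=\frac12\sum_j\varphi_0\big(e^{-h}\delta_j^2(h)\big)
+\sum_j\varphi_0\big(G(\nabla)(e^{-h}\delta_j(h))\,\delta_j(h)\big)\\
&=-\frac14\sum_j\big\|e^{h/2}\delta_j(e^{-h})\big\|_2^2 .
\end{align*}
In particular $\varphi_0(\widetilde R)\le0$, with equality exactly when $h$ is
a scalar.
\end{theorem}

\begin{proof}
The functional $x\mapsto\varphi_0(gx)$ vanishes on the range of $\nabla$, and
$\nabla$ acts on a product as $\nabla_{(1)}+\nabla_{(2)}$. Now $K(s)-K(0)$ is
divisible by $s$, and $H(s,t)-H(s,-s)$ by $s+t$, in the ring of entire
functions. In $\varphi_0(\widetilde R)$ we may therefore replace $K$ by
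$K(0)=1/2$, and $H$ by
\[
H(s,-s)=\frac{e^s+e^{-s}-2}{4s^2}+\frac{1-e^{-s}-s}{s^2}=G(s),
\]
where we used \eqref{KH}. As $\nabla$ commutes with multiplication by $g$, this
proves the first equality.

For the second, apply $\varphi_0$ to \eqref{closedR} and use
$\varphi_0\circ\delta_j=0$ and $\delta_j(g)^*=-\delta_j(g)$. The sum of squares
vanishes exactly when all $\delta_j(g)$ vanish, that is, when $g$, and hence
$h$, is a scalar.
\end{proof}

\end{document}
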